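\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\mult}{mult}

\title{PBW for an inclusion of Lie algebras\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

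\begin{abstract}
For Lie algebras $\h\subset\g$ in characteristic zero, Calaque,
C\u ald\u araru and Tu showed that a single class $\alpha$ decides whether
the degree filtration of the $\h$-module $\U(\g)/\U(\g)\h$ splits. We solve
this problem over every field, and over every commutative ring provided $\h$
and $\g/\h$ are free. The obstructions are canonical classes, and they occur
only in prime power degrees. Over a field of characteristic $p$, if $\h$ has
finite codimension $d$, the filtration splits if and only if $\alpha$ and the
classes of degree $p^r$ with $r\le d\,2^d$ vanish. For every prime power $q$
we construct a finite dimensional pair with $\alpha=0$ whose filtration first
fails to split in degree $q$. The reduction to prime powers also holds for
sheaves of Lie algebroids.
\end{abstract}

\section{Introduction}

\subsection{The aim}

Fix Lie algebras $\h\subset\g$ over a commutative ring $\bk$, and put
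$\n=\g/\h$. The $\h$-module $M=\U(\g)/\U(\g)\h$ has a degree filtration
$R^0\subset R^1\subset\cdots$ with successive quotients $\bS^m\n$. The PBW
problem of Calaque, C\u ald\u araru and Tu~\cite{CCT} asks when this
filtration splits over $\h$. They answered it over a field of characteristic
zero: a splitting exists exactly when one class
\[ \alpha\in\Ext^1_\h(\n\otimes\n,\n) \]
is zero. Their splitting is built from symmetrization, which divides by $m!$
in degree $m$. This paper is about what happens when no such division is
available.

\begin{center}
\textit{What obstructs the splitting in arbitrary characteristic,\\
and are finitely many obstructions enough?}
\end{center}

\subsection{What was known}

Grinberg~\cite{Gr} reworked the results of~\cite{CCT} over commutative rings,
and Calaque~\cite{Ca} extended them to sheaves of Lie algebroids. For real
and complex Lie algebroids, Laurent-Gengoux, Sti\'enon and Xu~\cite{LSX}
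obtained a splitting compatible with coproducts; see also
Bordemann~\cite{Bo} for homogeneous spaces. The part of~\cite{CCT} that holds
in every characteristic concerns an auxiliary module whose associated graded
is the tensor algebra $\T(\n)$. To descend from that module to $M$ one
assumes that $\T(\n)\to\bS(\n)$ has a graded $\h$-linear section (condition
$(\star\star)$ of~\cite[\S5.3]{Ca}). Together with $\alpha=0$ this is
sufficient, but it is not necessary: if $\g=\h\ltimes\n$ with $\n$ abelian,
then $M=\bS(\n)$ whatever the module $\n$.

For the diagonal inclusion $\h\subset\h\oplus\h$, where $M$ is $\U(\h)$ with
the adjoint action, there is an older criterion in characteristic $p$. A
construction of Mil'ner~\cite{Mi}, developed by Friedlander and
Parshall~\cite{FP} (see also~\cite{To}), turns an equivariant retraction
$\U(\h)\to\h$ into an equivariant isomorphism $\U(\h)\cong\bS(\h)$. We use a
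relative form of this construction. It leaves open when a retraction exists,
which is a condition in all degrees at once.

The theorem of~\cite{CCT} was modelled on a result of Arinkin and
C\u ald\u araru~\cite{AC} about derived self-intersections. On that side it
is known that the Hochschild--Kostant--Rosenberg decomposition can fail in
characteristic $p$~\cite{ABM}, and that the corresponding spectral sequence
has no differentials before page $p$~\cite{Mu}. We do not use these results,
but they suggest a new obstruction in degree $p$. For Lie algebras there is
one in every degree $p^r$.

\subsection{The result}

Our first theorem removes the hypothesis on the characteristic
from~\cite[Theorem~1.3]{CCT}.

\begin{Theorem}\label{thm:main}
Suppose that $\h$ and $\n$ are free $\bk$-modules. There are canonical
classes
\[ \alpha_m\in\Ext^1_\h(\bS^m\n,\n),\qquad m\ge2, \]
each defined when the preceding ones vanish, with the following properties.
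\begin{itemize}
\item[(a)] The filtered module $R^m$ splits if and only if
$\alpha_2=\dots=\alpha_m=0$.
\item[(b)] If $\alpha_2=0$ then $\alpha=0$, and if $\alpha=0$ then
$2\alpha_2=0$.
\item[(c)] If $m$ is not a prime power then $\alpha_m=0$. If $m\ge3$ is a
power of a prime $p$ then $p\,\alpha_m=0$.
\item[(d)] The following are equivalent:
\begin{enumerate}
\item the filtration of $M$ splits;
\item it is split by an $\h$-linear isomorphism of coalgebras
$M\cong\bS(\n)$;
\item the classes $\alpha_q$, for $q$ a prime power, vanish one after
another.
\end{enumerate}
\end{itemize}
\end{Theorem}

Over a $\mathbb{Q}$-algebra only $\alpha$ survives. Over a field of
characteristic $p$ the list of obstructions is
$\alpha,\alpha_p,\alpha_{p^2},\dots$. In finite codimension the list stops,
at a length which depends neither on $p$ nor on $\dim\h$.

\begin{Theorem}\label{thm:finite}
Let $\bk$ be a field of characteristic $p>0$, and let $d=\dim\n$ be finite
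and nonzero. The following are equivalent:
\begin{enumerate}
\item the filtration of $M$ splits;
\item it splits up to degree $p^{\,d2^d}$;
\item $\alpha=0$, and $\alpha_{p^r}=0$ for $r=1,\dots,d\,2^d$.
\end{enumerate}
\end{Theorem}

We do not claim that $d\,2^d$ is optimal, and for $d=2$ it is not
(Remark~\ref{rem:two}). The last theorem shows, however, that the bound must
grow with $d$, and that no prime power can be dropped from
Theorem~\ref{thm:main}.

\begin{Theorem}\label{thm:sharp}
Let $\bk$ be a field of characteristic $p>0$ and let $q=p^r$, $r\ge1$. There
is a finite dimensional semidirect product $\g=\h\ltimes\n$ over $\bk$ for
which $\alpha=0$ and $R^{q-1}$ splits, but $\alpha_q\neq0$.
\end{Theorem}

The central point is part (c) of Theorem~\ref{thm:main}. We show that a
splitting below degree $m\ge3$ allows one to lift \emph{every} product
$\bS^i\n\otimes\bS^{m-i}\n\to\bS^m\n$, $0<i<m$, to $R^m$. Hence every
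binomial coefficient $\binom mi$ with $0<i<m$ kills $\alpha_m$. The case
$i=1$ corresponds to the recursion in~\cite{Bo,LSX}, which divides by $m$.
Using all $i$ brings in the greatest common divisor of these coefficients, as
in Lazard's theory of formal group laws~\cite{La}.

Section~\ref{sec:classes} constructs the classes $\alpha_m$.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:prime} and
Theorem~\ref{thm:finite} in Section~\ref{sec:finite}. In
Section~\ref{sec:general} we treat induction from other representations, and
Lie algebroids. Section~\ref{sec:examples} contains the examples of
Theorem~\ref{thm:sharp}, and Appendix~\ref{app} proves a degree bound for
syzygies that is needed in Section~\ref{sec:finite}.

\medskip\noindent
\textbf{Assumptions.} Unless stated otherwise $\bk$ is any commutative ring.
The $\bk$-modules $\h$ and $\n$, and all $\h$-modules from which we induce,
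are free, of any rank.

\section{Higher obstruction classes}\label{sec:classes}

This section reduces the splitting of $R^m$ to the existence of a single map
$R^m\to\n$. The class $\alpha_m$ is the obstruction to extending such a map
by one degree.

\medskip\noindent
\textbf{Induced modules.} For an $\h$-module $E$ put
$\Ind E=\U(\g)\otimes_{\U(\h)}E$. Every $\h$-linear map from $E$ to a
$\g$-module extends uniquely to a $\g$-linear map on $\Ind E$. Let $R^m(E)$
be the span of the elements $x_1\cdots x_l\,e$ with $x_i\in\g$, $e\in E$ and
$l\le m$. It is an $\h$-submodule. By the classical PBW theorem, $\U(\g)$ is
a free right $\U(\h)$-module on the ordered monomials in lifts of a basis of
$\n$. So there are exact sequences of $\h$-modules
\begin{equation}\label{eq:ses}
0\to R^{m-1}(E)\to R^m(E)\xrightarrow{\ \sigma_m\ }\bS^m\n\otimes E\to0,
\qquad \sigma_m(x_1\cdots x_m\,e)=\bar x_1\cdots\bar x_m\otimes e,
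\end{equation}
where $\bar x$ is the class of $x$ in $\n$. They split over $\bk$, so tensor
products and symmetric powers of the $R^m(E)$ embed in those of $\Ind E$.

A \emph{splitting} of $R^m(E)$ is a filtered $\h$-linear isomorphism onto
$\bigoplus_{j\le m}\bS^j\n\otimes E$ that induces the identity on associated
graded modules. One exists if and only if $\sigma_j$ has an $\h$-linear
section for each $j\le m$. In particular $\Ind E$ splits if and only if every
$R^m(E)$ does.

We have $M=\Ind\bk$ and $R^m=R^m(\bk)$. Denote the generator of $M$ by $v$.
The map $\iota:\n\to M$, $\bar x\mapsto xv$, is $\h$-linear, and
$R^1=\bk v\oplus\iota(\n)$. Given $x_1,\dots,x_l\in\g$ and
$I\subset[l]=\{1,\dots,l\}$, write $x_I\in\U(\g)$ for the product of the
$x_i$, $i\in I$, in increasing order. The counit $\varepsilon$ and coproduct
$\Delta$ of $M$ are the $\g$-linear maps with $\varepsilon(v)=1$ and
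$\Delta(v)=v\otimes v$. Thus
$\Delta(x_{[l]}v)=\sum_I x_Iv\otimes x_{[l]\setminus I}v$.

\medskip\noindent
\textbf{Charts.} A \emph{chart of order $m\ge1$} is an $\h$-linear map
$\pi:R^m\to\n$ with $\pi(v)=0$ and $\pi\iota=\id$. The degree one component
of a splitting of $R^m$ is a chart. For the converse we adapt Mil'ner's
map~\cite{Mi,FP} to pairs.

\begin{Lemma}\label{lem:milner}
There is an $\h$-linear map of coalgebras $\mu:M\to\bS(M)$ such that
\begin{equation}\label{eq:mu}
\mu(x_1\cdots x_l\,v)=\sum_{\mathcal P}\ \prod_{I\in\mathcal P}(x_Iv),
\end{equation}
where $\mathcal P$ runs over the partitions of $[l]$ into nonempty blocks.
Here the elements of $M$ are primitive in $\bS(M)$.
\end{Lemma}

\begin{proof}
For $x\in\g$ let $D_x$ be the derivation of $\bS(M)$ that extends the action
of $x$ on $M$, and put $\rho(x)f=D_xf+(xv)\cdot f$. Then
\[ [\rho(x),\rho(y)]f=D_{[x,y]}f+(xyv-yxv)\cdot f=\rho([x,y])f, \]
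so $\rho$ is a representation of $\g$. For $a\in\h$ we have $\rho(a)=D_a$,
which is the usual action and kills $1\in\bS^0(M)$. Let $\mu$ be the
$\g$-linear map with $\mu(v)=1$. Formula~\eqref{eq:mu} follows by induction
on $l$, since $\rho(x_1)$ either adds the index $1$ to an existing block or
creates the block $\{1\}$. To divide the blocks of a partition of $[l]$
between two tensor factors is the same as to choose a subset of $[l]$
together with partitions of it and of its complement. Hence $\mu$ preserves
coproducts. It preserves counits by~\eqref{eq:mu}.
\end{proof}

\begin{Lemma}\label{lem:chart}
If $\pi$ is a chart of order $m$, then $\Phi=\bS(\pi)\circ\mu$ is a splitting
of $R^m$. For $j\ge2$ its component $\Phi_j:R^m\to\bS^j\n$ extends to an
$\h$-linear map on $R^{m+1}$.
\end{Lemma}

\begin{proof}
By~\eqref{eq:mu} we have $\mu(R^m)\subset\bS(R^m)$, and for $l\le m$ the
element $\Phi(x_1\cdots x_lv)$ is $\bar x_1\cdots\bar x_l$ plus terms of
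lower degree. This is the first claim. If a set with at most $m+1$ elements
is partitioned into $j\ge2$ blocks, each block has at most $m$ elements. So
the $j$-th component of $\mu$ maps $R^{m+1}$ into $\bS^j(R^m)$, which gives
the second claim.
\end{proof}

\medskip\noindent
\textbf{The classes $\alpha_m$.} Let $m\ge2$, and let
$\eta_m\in\Ext^1_\h(\bS^m\n,R^{m-1})$ be the class of~\eqref{eq:ses} for
$E=\bk$. When $R^{m-1}$ splits, choose a chart $\pi$ of order $m-1$ and set
\[ \alpha_m=\pi_*\eta_m\in\Ext^1_\h(\bS^m\n,\n). \]
Concretely, extend $\pi$ to a $\bk$-linear map $\tilde\pi$ on $R^m$. For
$a\in\h$ the map $a\tilde\pi-\tilde\pi a$ factors through $\bS^m\n$, and this
$1$-cocycle represents $\alpha_m$ up to sign.

\begin{Proposition}\label{prop:classes}
The class $\alpha_m$ does not depend on $\pi$. It vanishes if and only if
$R^m$ splits, and in that case every chart of order $m-1$ extends to a chart
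of order $m$.
\end{Proposition}

\begin{proof}
An $\h$-linear map $f$ on $R^{m-1}$ extends $\h$-linearly to $R^m$ if and
only if $f_*\eta_m=0$. Let $\pi'$ be a second chart of order $m-1$, and let
$\Phi$ be the splitting attached to $\pi$. Since $\pi'-\pi$ vanishes on
$R^1$, it equals $\sum_{j=2}^{m-1}f_j\Phi_j$ for some $\h$-linear maps
$f_j:\bS^j\n\to\n$. By Lemma~\ref{lem:chart} it extends to $R^m$, so
$\pi'_*\eta_m=\pi_*\eta_m$.

If $\alpha_m=0$ then $\pi$ extends to a chart of order $m$, and $R^m$ splits
by Lemma~\ref{lem:chart}. If $R^m$ splits then $\eta_m=0$.
\end{proof}

\medskip\noindent
\textbf{Comparison with $\alpha$.} In~\cite{CCT} the class
$\alpha_E\in\Ext^1_\h(\n\otimes E,E)$ is defined by pushing out
$0\to\h\otimes E\to\g\otimes E\to\n\otimes E\to0$ along the action
$\h\otimes E\to E$, and $\alpha=\alpha_\n$. The map $x\otimes e\mapsto xe$
identifies this push-out with~\eqref{eq:ses} for $m=1$. As in~\cite{CCT}, we
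use the $\g$-linear extension
\[ \psi:\Ind\n\to M \]
of $\iota$. It sends $R^i(\n)$ into $R^{i+1}$. Write
$\mult_{i,j}:\bS^i\n\otimes\bS^j\n\to\bS^{i+j}\n$ for the product and
$\Delta_{i,j}$ for the corresponding component of the coproduct of
$\bS(\n)$. Both are $\h$-linear, and
\begin{equation}\label{eq:binom}
\mult_{i,j}\circ\,\Delta_{i,j}=\binom{i+j}{i}\id .
\end{equation}

\begin{Lemma}\label{lem:alpha2}
We have $\alpha=\mult_{1,1}^*\alpha_2$ and $\Delta_{1,1}^*\alpha=2\alpha_2$.
\end{Lemma}

\begin{proof}
The map $\psi:R^1(\n)\to R^2$ restricts to $\iota:\n\to R^1$ and induces
$\mult_{1,1}$ on the quotients. Hence $\iota_*\alpha=\mult_{1,1}^*\eta_2$.
Pushing forward along the chart of order $1$ gives the first identity, and
the second follows from~\eqref{eq:binom}.
\end{proof}

\section{Reduction to prime power degrees}\label{sec:prime}

Here we prove Theorem~\ref{thm:main}. The method is to transfer a splitting
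of $M$ in low degrees to the modules $\Ind\bS^j\n$, and then to map those
modules back to $M$.

\medskip\noindent
\textbf{Connections of higher order.} An \emph{$i$-connection} on an
$\h$-module $E$ is an $\h$-linear map $\nabla:R^i(E)\to E$ that is the
identity on $R^0(E)=E$. Thus $E$ has a $1$-connection exactly when
$\alpha_E=0$. The counit $\varepsilon$ gives the trivial module an
$i$-connection for every $i$. Part (c) below is a truncated substitute for
the projection formula used in~\cite{CCT}.

\begin{Lemma}\label{lem:conn}
Let $i\ge1$.
\begin{itemize}
\item[(a)] If $R^{i+1}$ splits, then $\n$ has an $i$-connection.
\item[(b)] If $E$ and $F$ have $i$-connections, so do $E\otimes F$ and all
$\bS^jE$.
\item[(c)] If $R^i$ splits and $E$ has an $i$-connection, then $R^i(E)$
splits.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Take $\pi\circ\psi$, where $\pi$ is a chart of order $i+1$.

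(b) The inclusion $\bS^jE\to\bS^j(\Ind E)$ extends to a $\g$-linear map
$\Ind\bS^jE\to\bS^j(\Ind E)$. By the Leibniz rule this map sends
$R^i(\bS^jE)$ into $\bS^j(R^i(E))$. Its composite with $\bS^j(\nabla_E)$ is
an $i$-connection. For $E\otimes F$ compose
$R^i(E\otimes F)\to R^i(E)\otimes R^i(F)$, obtained in the same way, with
$\nabla_E\otimes\nabla_F$.

(c) The map $e\mapsto v\otimes e$ extends to a $\g$-linear map
\[ \delta:\Ind E\to M\otimes\Ind E,\qquad
\delta(x_{[l]}e)=\sum_{I\subset[l]}x_Iv\otimes x_{[l]\setminus I}\,e . \]
For $l\le i$, the $\h$-linear map
$(\id\otimes\nabla)\delta:R^i(E)\to R^i\otimes E$ sends $x_{[l]}e$ to
$x_{[l]}v\otimes e$ modulo $R^{l-1}\otimes E$. It is therefore a filtered
isomorphism inducing the identity on associated graded modules. Now apply a
splitting of $R^i$.
\end{proof}

\begin{Lemma}\label{lem:lift}
Let $i,j\ge1$. Suppose that $R^{i+1}$ and $R^j(E)$ split and that $E$ has an
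$i$-connection. Then there is an $\h$-linear map
\[ \lambda:\bS^i\n\otimes\bS^j\n\otimes E\to R^{i+j}(E)
\quad\text{with}\quad \sigma_{i+j}\circ\lambda=\mult_{i,j}\otimes\id_E . \]
\end{Lemma}

\begin{proof}
Put $F=\bS^j\n\otimes E$. By Lemma~\ref{lem:conn}(a) and (b), $F$ has an
$i$-connection. By Lemma~\ref{lem:conn}(c) there is an $\h$-linear section
$t:\bS^i\n\otimes F\to R^i(F)$ of $\sigma_i$.

Choose an $\h$-linear section $s:F\to R^j(E)$ of $\sigma_j$, and extend it to
a $\g$-linear map $\tilde s:\Ind F\to\Ind E$. Then
$\tilde s(R^l(F))\subset R^{l+j}(E)$ for all $l$, and for $f\in F$
\[ \sigma_{i+j}\,\tilde s(x_1\cdots x_if)
=\sigma_{i+j}\bigl(x_1\cdots x_i\,s(f)\bigr)=\bar x_1\cdots\bar x_i\,f . \]
So $\sigma_{i+j}\tilde s=(\mult_{i,j}\otimes\id)\sigma_i$ on $R^i(F)$, and we
may take $\lambda=\tilde s\circ t$.
\end{proof}

\begin{Proposition}\label{prop:key}
Let $m\ge3$ and suppose that $R^{m-1}$ splits. Then
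\[ \mult_{i,m-i}^*\alpha_m=0\quad\text{and}\quad\binom mi\alpha_m=0
\qquad\text{for all }0<i<m. \]
\end{Proposition}

\begin{proof}
For $1\le i\le m-2$ both $R^{i+1}$ and $R^{m-i}$ split. Lemma~\ref{lem:lift}
with $E=\bk$ gives $\mult_{i,m-i}^*\eta_m=0$, hence
$\mult_{i,m-i}^*\alpha_m=0$. Since $m\ge3$ this covers $i=1$, and the case
$i=m-1$ follows by exchanging the two factors. The second identity follows
from the first by~\eqref{eq:binom}.
\end{proof}

Recall that for $m\ge2$
\begin{equation}\label{eq:gcd}
c_m:=\gcd_{0<i<m}\binom mi=
\begin{cases}p&\text{if $m$ is a power of the prime $p$,}\\
1&\text{if $m$ is not a prime power.}\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $R^1$ always splits, Proposition~\ref{prop:classes} shows inductively that
the classes are defined and canonical, and that (a) holds. Part (b) is
Lemma~\ref{lem:alpha2}. Part (c) follows from Proposition~\ref{prop:key}
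and~\eqref{eq:gcd}.

In (d), the implications $(2)\Rightarrow(1)\Rightarrow(3)$ are now clear.
Assume (3). By (c) and induction all the $\alpha_m$ vanish. By
Proposition~\ref{prop:classes} the chart of order $1$ extends, one degree at
a time, to a map $\pi:M\to\n$. Then $\bS(\pi)\circ\mu$ is a splitting by
Lemma~\ref{lem:chart} and a map of coalgebras by Lemma~\ref{lem:milner}.
\end{proof}

\begin{Remark}
If $\T^m(\n)\to\bS^m\n$ has an $\h$-linear section, then so does
$\mult_{1,m-1}$, and $\mult_{1,m-1}^*$ is injective. So
Lemma~\ref{lem:alpha2} and Proposition~\ref{prop:key} also recover the
sufficient condition recalled in the introduction.
\end{Remark}

\section{A finite criterion in characteristic $p$}\label{sec:finite}

In this section $\bk$ is a field of characteristic $p$ and $\n$ has a finite
basis $y_1,\dots,y_d$, with $d\ge1$. We combine Proposition~\ref{prop:key}
with the fact that $\bS(\n)$ is finite over the ring of $\h$-invariant
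elements
\[ Z=\bk[z_1,\dots,z_d],\qquad z_i=y_i^p . \]

Put $Y_m=\bS^m\n\otimes\n^*$ and $Y=\bigoplus_{p\mid m}Y_m$. Since the $z_i$
are invariant, the action map
\[ \partial:\h\otimes Y\to Y \]
is a homomorphism of graded $Z$-modules. Let $K=\bigoplus_{p\mid m}K_m$ be
its kernel, where $K_m\subset\h\otimes Y_m$.

\begin{Lemma}\label{lem:gen}
Let $q=p^r$ with $r\ge2$, and suppose that $R^{q-1}$ splits. If
$K_q=\sum_i z_iK_{q-p}$, then $\alpha_q=0$.
\end{Lemma}

\begin{proof}
We have $\Hom_\bk(\bS^m\n,\n)=Y_m^*$, so
$\Ext^1_\h(\bS^m\n,\n)=H^1(\h,Y_m^*)$. A $1$-cochain is a linear form on
$\h\otimes Y_m$. It is a coboundary if and only if it factors through
$\partial$, that is, if and only if it vanishes on $K_m$.

Let the cocycle $c$ represent $\alpha_q$. Multiplication by $z_i$ is the
composite of the $\h$-linear map
$\bS^{q-p}\n\to\bS^p\n\otimes\bS^{q-p}\n$, $f\mapsto z_i\otimes f$, with
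$\mult_{p,q-p}$. By Proposition~\ref{prop:key} the pull-back of $c$ along it
is a coboundary. So $c$ vanishes on each $z_iK_{q-p}$, hence on $K_q$.
\end{proof}

\begin{Lemma}\label{lem:bound}
The $Z$-module $K$ is generated by the $K_m$ with $m<p^{\,d2^d+1}$.
\end{Lemma}

\begin{proof}
The module $Y$ is free over $Z$ on the elements
\[ y_1^{u_1}\cdots y_d^{u_d}\otimes y_l^*,\qquad 0\le u_i<p,\quad
p\mid u_1+\dots+u_d,\quad 1\le l\le d. \]
There are $b=d\,p^{d-1}$ of them, each of degree at most $d(p-1)$. An element
of $\h$ acts on $\bS(\n)$ as a linear combination of the derivations
$y_i\,\partial/\partial y_j$. So its matrix in this basis has entries of
degree at most $1$ in $z_1,\dots,z_d$.

Write $\h=\h_0\oplus\h_1$ as a vector space, with $\h_0$ the kernel of the
action on $\n$. Then $\dim\h_1\le d^2$ and
\[ K=(\h_0\otimes Y)\oplus\ker\bigl(\partial:\h_1\otimes Y\to Y\bigr). \]
The first summand is generated in degrees at most $d(p-1)$. By
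Proposition~\ref{prop:hermann}, the second is generated by vectors whose
coordinates have degree at most $\beta=(2b)^{2^{d-1}}$ in the $z_i$. Taking
homogeneous components, we see that $K$ is generated by the $K_m$ with
\[ m\le p\beta+d(p-1)<p^2\beta . \]
Finally $2d\le p^d$ gives $2b\le p^{2d-1}$, so
$p^2\beta\le p^{(2d-1)2^{d-1}+2}\le p^{\,d2^d+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ follow from
Theorem~\ref{thm:main}(a) and (b). Assume (3). We show by induction on $m$
that $\alpha_m=0$. For $m=2$ this is assumed if $p=2$, and follows from
$\alpha=0$ if $p$ is odd. If $m\ge3$ is not a power of $p$, then $c_m$ is
invertible in $\bk$ and Theorem~\ref{thm:main}(c) applies. If $m=p^r$, the
vanishing is assumed for $r\le d\,2^d$, and follows from
Lemmas~\ref{lem:gen} and~\ref{lem:bound} for $r>d\,2^d$.
\end{proof}

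\begin{Remark}\label{rem:two}
For $d=2$ the classes $\alpha$ and $\alpha_p$ suffice. Indeed, let $q=p^r$
with $r\ge2$. The kernel of $\mult_{p,q-p}$ consists of the multiples of
$y_1\otimes y_2-y_2\otimes y_1$, so it is
$\wedge^2\n\otimes\bS^{p-1}\n\otimes\bS^{q-p-1}\n$. The Steinberg module
$\bS^{p-1}\n$ is injective among restricted
$\gl(\n)$-modules~\cite[II.10.2]{Ja}, and hence so is this kernel. Therefore
$\mult_{p,q-p}$ has a $\gl(\n)$-linear section, and $\alpha_q=0$ by
Proposition~\ref{prop:key}.
\end{Remark}

\section{Generalization to other representations and to Lie algebroids}
\label{sec:general}

The arguments of Sections~\ref{sec:classes} and~\ref{sec:prime} apply in two
wider settings. The first is induction from a nontrivial module, considered
in~\cite[Section~5]{CCT}.

\begin{Theorem}
Suppose that the filtration of $M$ splits, and let $E$ be an $\h$-module with
$\alpha_E=0$. Then either $\Ind E$ splits, or the least $m$ for which
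$R^m(E)$ does not split is $p^r$, where $r\ge1$ and $p$ is a prime that is
not invertible in $\bk$.
\end{Theorem}

\begin{proof}
The module $R^1(E)$ splits because $\alpha_E=0$. Suppose that $m\ge2$ and
that $R^{m-1}(E)$ splits. For $0<i<m$ the degree zero component of a
splitting of $R^i(E)$ is an $i$-connection, so Lemma~\ref{lem:lift} applies
with $j=m-i$. By~\eqref{eq:binom}, the class of~\eqref{eq:ses} is killed by
$c_m$. Hence $R^m(E)$ splits whenever $c_m$ is invertible.
\end{proof}

The second is the setting of~\cite{Ca}. Let $\cO$ be a sheaf of commutative
$\bk$-algebras on a topological space, and let $\h\subset\g$ now be sheaves
of Lie algebroids over $\cO$. Tensor products and symmetric powers are taken
over $\cO$, and $\Ext$ is taken in sheaves of $\h$-modules. Following
\cite{Ca}, $\alpha$ is the class of~\eqref{eq:ses} for $E=\n$ and $m=1$.

\begin{Theorem}
If $\h$ and $\n=\g/\h$ are locally free over $\cO$, then all the conclusions
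of Theorem~\ref{thm:main} hold for $M=\U(\g)/\U(\g)\h$.
\end{Theorem}

\begin{proof}
Replace the trivial module $\bk$ by $\cO$, on which $\g$ acts through the
anchor, and take all spans over $\cO$. The proof of Theorem~\ref{thm:main}
rests on three facts, which we check.

First, tensor products and symmetric powers of modules are modules by the
Leibniz rule, and $\Ind$ is left adjoint to restriction. This holds for Lie
algebroids~\cite[\S2.1]{Ca}.

Second, the sequences~\eqref{eq:ses} are exact, and split over $\cO$ on
stalks. On stalks $\h$, $\n$ and $\g$ are free. By Rinehart's
theorem~\cite[Theorem~3.1]{Ri}, $\gr\U(L)=\bS(L)$ for any Lie algebroid $L$
that is projective over its base ring. Since $\bS(\g)$ is free over
$\bS(\h)$ on the monomials in lifts of a basis of $\n$, the corresponding
ordered monomials are a basis of $\U(\g)$ as a right $\U(\h)$-module. This
gives exactness. The sequences split on stalks for the modules $E=\bS^j\n$
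that we use, because $\bS^m\n\otimes E$ then has free stalks.

Third, $\rho$ in Lemma~\ref{lem:milner} is a representation. The bracket is
computed as before. The operator $\rho(x)$ is $\cO$-linear in $x$, since
$D_x$ and $xv$ are. It satisfies $\rho(x)(uf)=u\rho(x)f+x(u)f$ for
$u\in\cO$, since $D_x$ does and multiplication by $xv$ is $\cO$-linear.

The maps $\mu$, $\psi$, $\delta$, $\tilde s$ and those in
Lemma~\ref{lem:conn}(b) are defined by adjunction. They are therefore global
morphisms of sheaves, and the formulas given for them hold on local sections.
With these facts the proofs in Sections~\ref{sec:classes}
and~\ref{sec:prime} apply unchanged.
\end{proof}

\section{A nontrivial class in every prime power degree}\label{sec:examples}

We now construct the pairs of Theorem~\ref{thm:sharp}. Let $\bk$ be a field
of characteristic $p$, let $q=p^r$ with $r\ge1$, and let $V$ be a vector
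space with basis $w_1,\dots,w_q$. Put $\h=\gl(V)$ and
\[ P=\bigoplus_{\substack{i\ge0,\ 1\le j\le q-1\\ i+j\le q}}
\bS^iV\otimes\bS^jV , \]
graded by $i+j$. Let $\nu:P\to\bS(V)$ be the product map. The elements of $V$
act on $P$ by commuting operators: multiply the first factor and discard
terms of degree greater than $q$.

On $\n=\nu^{-1}(V)$ define
\[ [e,f]=\nu(e)\cdot f-\nu(f)\cdot e . \]
This element lies in $\ker\nu$. So $e\mapsto(\nu(e),e)$ identifies $\n$ with
a Lie subalgebra of the semidirect product $V\ltimes P$ of two abelian Lie
algebras. The Lie algebra $\h$ acts on $\n$ by derivations, and we set
$\g=\h\ltimes\n$. The sequence $0\to\h\to\g\to\n\to0$ splits over $\h$, so
$\alpha=0$.

Let $\h$ act on $\bk\oplus P$ in the natural way, and let $e\in\n$ act by
$(c,f)\mapsto(0,\,ce+\nu(e)\cdot f)$. The commutator of the operators of $e$
and $e'$ is $(c,f)\mapsto(0,c[e,e'])$, which is the operator of $[e,e']$. The
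formula is also $\h$-equivariant, so it defines a $\g$-module. As $\h$ kills
$(1,0)$, there is a $\g$-linear map $M\to\bk\oplus P$ with $v\mapsto(1,0)$.
Its second component $\theta:M\to P$ is $\h$-linear, and for
$e,e_1,\dots,e_l\in\n$ it satisfies
\begin{equation}\label{eq:theta}
\theta(v)=0,\qquad\theta(ev)=e,\qquad
\nu\theta(e_1\cdots e_lv)=\nu(e_1)\cdots\nu(e_l)\quad(1\le l\le q).
\end{equation}

\begin{Proposition}
For this pair $R^{q-1}$ splits and $R^q$ does not.
\end{Proposition}

\begin{proof}
By~\eqref{eq:theta}, $\theta$ maps $R^{q-1}$ into
\[ \nu^{-1}\bigl(V\oplus\dots\oplus\bS^{q-1}V\bigr)
=\n\oplus\bigoplus_{j=2}^{q-1}(1\otimes\bS^jV). \]
This is a direct sum of $\h$-modules. Composing $\theta$ with the projection
onto $\n$ gives a chart of order $q-1$, so $R^{q-1}$ splits by
Lemma~\ref{lem:chart}.

Suppose that $s:\bS^q\n\to R^q$ is an $\h$-linear section of $\sigma_q$. View
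$V$ as the submodule $1\otimes V$ of $\n$, put $w=w_1\cdots w_q\in\bS^qV$,
and let $t\in P$ be the degree $q$ component of $\theta(s(w))$. Since
$s(w)\equiv w_1\cdots w_qv$ modulo $R^{q-1}$, formula~\eqref{eq:theta} gives
$\nu(t)=w$. Moreover, every element of $\U(\h)$ that fixes $w$ fixes $t$.

Let $E_{ij}\in\h$ be the matrix units. Each $E_{ii}$ fixes $w$. So in any
monomial tensor that occurs in $t$, the number of occurrences of each $w_i$
is congruent to $1$ modulo $p$. There are $q$ variables and the degree is
$q$, so each occurs exactly once. Writing $w_I=\prod_{i\in I}w_i$, we obtain
\[ t=\sum_{\emptyset\ne I\subsetneq[q]}t_I\;w_{[q]\setminus I}\otimes w_I ,
\qquad t_I\in\bk. \]
For $i\neq j$ the element $E_{ij}E_{ji}-1\in\U(\h)$ acts on these monomial
tensors, and on $w$, by exchanging $w_i$ and $w_j$. It thus fixes $w$, and
hence $t$. So $t_I$ depends only on $|I|$; call it $t_{|I|}$. Now $\nu(t)=w$
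reads
\[ \sum_{j=1}^{q-1}\binom qj\,t_j=1, \]
which is impossible because $p$ divides all these binomial coefficients.
\end{proof}

By Proposition~\ref{prop:classes} the class $\alpha_q$ is defined and
nonzero. This proves Theorem~\ref{thm:sharp}.

\appendix

\section{A degree bound for syzygies}\label{app}

The following estimate is classical. The method is due to Hermann~\cite{He};
see~\cite[Section~3]{As} for a modern account. We give the proof in the form
needed for Lemma~\ref{lem:bound}.

\begin{Proposition}\label{prop:hermann}
Let $\bk$ be a field and let $b,d\ge1$. Let $A$ be a finite matrix over
$\bk[z_1,\dots,z_d]$ with at most $b$ rows and with entries of degree at most
$1$. Then the module $\{\xi: A\xi=0\}$ is generated by vectors whose
coordinates have degree at most $(2b)^{2^{d-1}}$.
\end{Proposition}

\begin{proof}
Put $b_0=b$ and $b_{i+1}=2b_i^2$, so that $2b_i=(2b)^{2^i}$ and
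$b_0+\dots+b_{d-1}\le2b_{d-1}$. We prove the bound $b_0+\dots+b_{d-1}$ by
induction on $d$, starting with the trivial case $d=0$. The kernel, and the
submodule generated by its elements of bounded degree, commute with field
extension. So we may take $\bk$ infinite.

We may also assume that $A\ne0$ and, after deleting rows, that the rows are
linearly independent. Choose a nonzero maximal minor $D$, and let $J$ be its
set of columns. All maximal minors have degree at most $b$. After a linear
change of variables, $z_d^{\deg D}$ occurs in $D$ with a nonzero constant
coefficient.

For each $j\notin J$, Cramer's rule gives a solution of degree at most $b$
whose $j$-th coordinate is $D$ and whose other coordinates outside $J$ are
zero. By division with remainder, any solution $\xi$ can be reduced modulo
these until $\deg_{z_d}\xi_j<\deg D$ for all $j\notin J$. For $i\in J$,
Cramer's rule gives $D\xi_i=\sum_{j\notin J}\pm D_{ij}\xi_j$, where the
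$D_{ij}$ are maximal minors. Hence every coordinate of the reduced $\xi$ has
degree less than $b$ in $z_d$.

Write such a vector as $\xi=\sum_{l<b}\xi^{(l)}z_d^l$. Comparing coefficients
of $z_d^0,\dots,z_d^b$ turns $A\xi=0$ into at most $b(b+1)\le b_1$ linear
equations in the $\xi^{(l)}$ over $\bk[z_1,\dots,z_{d-1}]$, with coefficients
of degree at most $1$. By induction their solutions are generated in degree
at most $b_1+\dots+b_{d-1}$. The corresponding vectors $\xi$ have degree at
most $b_0+\dots+b_{d-1}$.
\end{proof}

\end{document}
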